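# Fueter–Floer compactness without smallness or confinement hypotheses, and an Arnold-type theorem for non-flat Kähler targets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Asselle and Brilleslijper proved compactness for Fueter–Floer maps into $T^*Q$ under three hypotheses: $Q$ is complex hyperbolic, the Hamiltonian perturbation is small, and all solutions stay close to the zero section. We prove the confinement instead of assuming it, for every closed real-analytic Kähler manifold $Q$. After rescaling the auxiliary hyperkähler metric, we replace smallness by an explicit energy threshold, which is infinite when $Q$ has nonpositive curvature. For such $Q$ we deduce that every $C^1$-bounded perturbation of the kinetic Hamiltonian has at least $\dim_{\mathbb R}Q+1$ null-homotopic solutions.

## 1. Introduction

### 1.1 Setting

Let $(Q,i,g)$ be a closed connected real-analytic Kähler manifold of real dimension $2n$. Identify $T^*Q=TQ$ and put $D_\delta=\{(q,p):|p|<\delta\}$. Let $I$ be the canonical complex structure of $T^*Q$, let $\theta_1$ be the Liouville form, and put $\theta_2=-\theta_1\circ I$.

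By Feix [Fe] and Kaledin [Ka], some $D_{\delta_0}$ carries a hyperkähler structure $(G,I,J,K)$ with $IJ=K$, $G|_Q=g$ and
$$\omega_0:=G(\cdot,I\cdot),\qquad \omega_1:=d\theta_1=G(\cdot,J\cdot),\qquad \omega_2:=d\theta_2=G(\cdot,K\cdot).$$
The metric $G$ is invariant under the fibrewise circle action.

Let $\mathbb T_L=\mathbb R^2/2\pi L\mathbb Z^2$ with coordinates $t=(x,y)$, and put $\mathbb T=\mathbb T_1$. Let $H=H^0+h(t,q,p)$, where $H^0=\frac12|p|^2$ and $h$ is smooth. For a map $Z=(q,p)$ write $\partial q=q_x-iq_y$ and $\bar\nabla p=\nabla_xp+i\nabla_yp$. The critical points of the action
$$\mathcal A_H(Z)=\int_{\mathbb T}\big(\theta_1(Z_x)+\theta_2(Z_y)-H\big)=\int_{\mathbb T}\big(\langle p,\partial q\rangle-H\big)$$
are the solutions of
$$\partial q=p+\nabla_ph,\qquad \bar\nabla p=-\nabla_qh. \tag{1}$$
Here $\nabla_q,\nabla_p$ are the horizontal and vertical gradients. Since $\bar\nabla\partial q$ is the tension field of $q$, the case $h=0$ is the harmonic map equation.

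The metric used to form the gradient flow is auxiliary. For $L\ge1$ put $\psi_L(q,p)=(q,p/L)$ and
$$G_L=L\,\psi_L^*G,\qquad J_L=\psi_L^*J,\qquad K_L=\psi_L^*K.$$
This is a hyperkähler structure on $D_{L\delta_0}$ with the same $I,\omega_1,\omega_2$. Changing $L$ does not change $H$, $\mathcal A_H$ or (1).

Fix the usual smooth family of cut-offs $\beta_\tau:\mathbb R\to[0,1]$, $\tau\ge0$, with $\beta_0=0$. Each $\beta_\tau$ is supported in $[-1,\tau+1]$, is first nondecreasing and then nonincreasing, and equals $1$ on $[0,\tau]$ if $\tau\ge1$. Its derivatives of each order are bounded uniformly in $\tau$.

Let $\mathcal M(h,\delta,L)$ be the set of pairs $(\tau,Z)$ where $Z:\mathbb R\times\mathbb T\to D_{L\delta}$ is smooth and null-homotopic, $\int|Z_s|^2<\infty$, $\|p(s,\cdot)\|_{L^2}\to0$ as $s\to\pm\infty$, and
$$Z_s+J_LZ_x+K_LZ_y=\nabla^{G_L}\big(H^0+\beta_\tau(s)h\big). \tag{2}$$
For $L=1$ this is the moduli space of [AB], with a formally weaker asymptotic condition. We call it *precompact* if every sequence has a subsequence along which $\tau_k$ converges in $[0,\infty]$ and $Z_k$ converges in $C^\infty_{\rm loc}$.

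### 1.2 Previous results

The best previous result on this moduli space that I know is the main theorem of Asselle and Brilleslijper [AB]. It says that $\mathcal M(h,\delta,1)$ is precompact if $Q$ is a compact quotient of complex hyperbolic space and both of the following hold:

- **(a)** all solutions lie in a sufficiently thin disc bundle;
- **(b)** $\|h\|_{C^1}$ is sufficiently small.

They prove that (b) implies (a) only for flat tori. They leave open this estimate for curved $Q$, and compactness for general $Q$. Their stated goal is to extend to curved targets a theorem of Brilleslijper and Fabert [BF, Theorem 7.2]: for the flat torus $Q=\mathbb T^{2n}$ and $\|h\|_{C^2}<\infty$, equation (1) has at least $2n+1$ solutions.

The general theory of Walpuski [Wa] and Bellettini–Tian [BT] concerns compact targets and gives convergence away from a blow-up set. Rzemieniecki [Rz] shows that bubbling is non-generic under additional hypotheses. Doan and Rezchikov [DR] prove a maximum principle for targets with a suitable conical end.

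Esfahani [Es] excludes non-removable singularities by a topological argument for four-dimensional targets; see also [FT]. For $n=1$ this overlaps with Theorem 2(ii) below. A remark in [Rz] quotes his result without the dimension restriction, but I know of no proof in that generality.

### 1.3 New results

Call $h\in C^\infty(\mathbb T\times T^*Q)$ *admissible* if $h,\nabla_qh,\nabla_ph$ are bounded. Put
$$N(h)=\int_{\mathbb T}\Big(\sup h_t-\inf h_t+\tfrac12\sup|\nabla_ph_t|^2\Big)\,dt .$$
Let $\hbar$ be the infimum of the energies $\frac12\int|du|^2$ of nonconstant harmonic maps $S^2\to Q$. Let $\hbar'$ be the same infimum for nonconstant null-homotopic harmonic maps $\mathbb T\to Q$. Both are positive [SU]. Both are $+\infty$ if $Q$ has nonpositive sectional curvature, because such maps lift to the universal cover, where the squared distance is strictly convex.

**Theorem 1.** *Let $h$ be admissible with $N(h)<\hbar$, and let $0<\sigma<\delta<\delta_0$. For all sufficiently large $L$, every element of $\mathcal M(h,\delta,L)$ maps into $D_{L\sigma}$, and $\mathcal M(h,\delta,L)$ is precompact.*

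*In particular, if $Q$ has nonpositive curvature, for instance if it is complex hyperbolic, this holds for every admissible $h$.*

For the unscaled metric, either one of (a) and (b) suffices.

**Theorem 2.** *Let $h\in C^\infty(\mathbb T\times D_{\delta_0})$.*

*(i) Let $Q$ be arbitrary and $\delta<\delta_0$. If $Q$ is complex hyperbolic, we also allow $D_\delta=D_{\delta_0}$ to be the entire incomplete Biquard–Gauduchon domain. For each $\sigma\in(0,\delta)$ there is $\nu=\nu(Q,\delta,\sigma)>0$ such that, if $|h|+|\nabla^Gh|_G+|\nabla_ph|\le\nu$ on $\mathbb T\times D_\delta$, then every element of $\mathcal M(h,\delta,1)$ maps into $D_\sigma$ and $\mathcal M(h,\delta,1)$ is precompact.*

*(ii) If the Kähler form vanishes on $\pi_2(Q)$, there is $\delta_*=\delta_*(Q)>0$ such that $\mathcal M(h,\delta,1)$ is precompact for all $\delta\le\delta_*$ and all $h$.*

For $\delta<\delta_0$ the condition in (i) is implied by $C^1$-smallness. So each part of Theorem 2 contains the main theorem of [AB], and (i) proves the quantitative a priori estimate posed in [AB, §7].

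**Theorem 3.** *Let $h$ be admissible with $N(h)<\min(\hbar,\hbar')$. Then (1) has at least $\ell+1$ null-homotopic solutions, where $\ell=2n$ if $Q$ is aspherical and $\ell$ is the $\mathbb Z_2$-cup-length of $Q$ otherwise.*

*In particular, if $Q$ has nonpositive curvature, there are at least $2n+1$ null-homotopic solutions for every admissible $h$.*

No convexity of $H$ in $p$ is assumed. I do not prove compactness for the unscaled metric when $h$ is large and $\delta>\delta_*$. That case is not needed for Theorem 3.

**Methods.** The scaling $G_L$ is analogous to the adiabatic limit of Salamon and Weber [SW]. The use of the Liouville field in §2 is modelled on estimates for Floer cylinders in cotangent bundles [AS, SW]. The two main ingredients are an $\varepsilon$-regularity theorem that is local in the target (§3), and a proof that energy cannot concentrate as $L\to\infty$ (§§5–6).

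## 2. Action estimates

Replace $Z$ by $\psi_L\circ Z(s/L,t/L)$. Then (2) becomes an equation for $Z:\mathbb R\times\mathbb T_L\to D_\delta$ with the fixed metric $G$:
$$\mathcal FZ:=Z_s+JZ_x+KZ_y=\nabla^G(H^0+\beta h_L). \tag{3}$$
Here $\beta(s)=\beta_\tau(s/L)$ and $h_L(t,q,p)=L^{-2}h(t/L,q,Lp)$. We use this normalisation from now on, and $\|\cdot\|$ denotes the $L^2(\mathbb T_L)$-norm.

The number $N=N(h)$ is unchanged when computed from $h_L$ on $\mathbb T_L$. In the setting of Theorem 2 we take its suprema and infima over $D_\delta$. For admissible $h$,
$$|h_L|+|\nabla_qh_L|\le CL^{-2},\qquad|\nabla_ph_L|\le CL^{-1}. \tag{4}$$

For a vector $V$ with horizontal and vertical parts $\xi,\zeta$, equation (3) says
$$-G(Z_s,V)=\langle\zeta,\partial q-p-\beta\nabla_ph_L\rangle-\langle\xi,\bar\nabla p+\beta\nabla_qh_L\rangle .$$
If $\delta<\delta_0$, compactness of $\overline{D_\delta}$ therefore gives
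$$|\partial q-p-\beta\nabla_ph_L|+|\bar\nabla p+\beta\nabla_qh_L|\le C|Z_s|. \tag{5}$$

Since $JZ_x+KZ_y=J(Z_x-IZ_y)$, we also have
$$|d_tZ|^2=|\nabla^G(H^0+\beta h_L)-Z_s|^2+2\omega_0(Z_x,Z_y). \tag{6}$$
The last term integrates to zero over a null-homotopic slice. In the same way $\|d_tq\|=\|\partial q\|$.

Let $Y=p\,\partial_p$ be the Liouville field. The field $IY$ generates the circle action, so $G(Y,\cdot)$ is closed. This form vanishes along $Q$. Hence $Y=\nabla^G\mu$ for a function $\mu$ with $\mu|_Q=0$, and $\mu(q,p)=\int_0^1|Y(q,rp)|_G^2\,dr/r$. On $D_\delta$ with $\delta<\delta_0$ we get
$$C^{-1}|p|^2\le\mu\le C|p|^2,\qquad|\nabla^GH^0|_G\le C|p|. \tag{7}$$

For complex hyperbolic $Q$, (7) holds on all of $D_{\delta_0}$. Indeed, by [BG] (see [AB, §3]), $G=g(A_p\cdot,\cdot)\oplus g(A_p^{-1}\cdot,\cdot)$ with $A_pp=(1-|p|^2/\delta_0^2)^{1/2}p$. Thus
$$\mu=\delta_0^2\Big(1-\sqrt{1-|p|^2/\delta_0^2}\Big),\qquad|\nabla^GH^0|_G^2=\langle A_pp,p\rangle\le|p|^2 .$$

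Finally, $\iota_Y\omega_j=\theta_j$ for $j=1,2$. Pairing (3) with $Y$ gives
$$\partial_s\,\mu(Z)=-\langle p,\partial q\rangle+|p|^2+\beta\langle p,\nabla_ph_L\rangle. \tag{8}$$

**Lemma 4.** *Assume (7), and let $Z$ belong to the moduli space. Put $a(s)=\mathcal A_{H^0}(Z(s))$ and $m(s)=\int_{\mathbb T_L}\mu(Z(s))$. Then, for all $s$,*
$$\int_{\mathbb R}\|Z_s\|^2\le N,\qquad|a|\le N,\qquad\tfrac12\|p+\beta\nabla_ph_L\|^2\le N+m',\qquad\|p\|^2\le CN .$$
*The constant depends only on the constant in (7).*

*Proof.* Integrating (8) gives
$$m'=-a+\tfrac12\|p+\beta\nabla_ph_L\|^2-\tfrac12\|\beta\nabla_ph_L\|^2. \tag{9}$$
On the two ends $\beta=0$ and $a$ is monotone. Since $m\to0$ and $\|p\|\to0$, (9) forces $a(\pm\infty)=0$.

Put $k(s)=\int(h_L(t,Z(s,t))-\inf h_L(t,\cdot))\,dt\in[0,N]$. Then $(a-\beta k)'=-\|Z_s\|^2-\beta'k$. Therefore
$$a(s)+\int_{-\infty}^s\|Z_s\|^2=\beta k(s)-\int_{-\infty}^s\beta'k,\qquad -a(s)+\int_s^\infty\|Z_s\|^2=-\beta k(s)-\int_s^\infty\beta'k .$$
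Since $\beta\le1$ first rises and then falls, both right-hand sides are at most $\sup k\le\int(\sup h_t-\inf h_t)\,dt$. This proves the first two estimates and, with (9), the third.

At a maximum point of $m$ the third estimate gives $\|p\|\le2\sqrt{2N}$. By (7), $\max m\le CN$, and the last estimate follows. ∎

## 3. An ε-regularity theorem local in the target

Let $X$ be any hyperkähler manifold. Write $z=(z_1,z_2,z_3)=(s,x,y)$ and
$$(I_1,I_2,I_3)=(I,K,-J),\qquad I_v=\sum v_aI_a,\qquad\Omega_a=G(I_a\cdot,\cdot).$$
Then $I_1I_2=I_3$ and $I\mathcal Fu=\sum I_a\partial_au$. Expanding the square gives
$$|du|^2\,\mathrm{vol}=|\mathcal Fu|^2\,\mathrm{vol}-2\sum dz_a\wedge u^*\Omega_a .$$

We recall the monotonicity formula [Wa, §2]. Let $\hat z=z/|z|$, and let $d^Tu$ be the derivative tangent to spheres. Stokes' theorem gives
$$\int_{B_r}|du|^2=\int_{B_r}|\mathcal Fu|^2+r\int_{\partial B_r}\big(|d^Tu|^2-|I\mathcal Fu-I_{\hat z}u_r|^2\big). \tag{10}$$
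So $\Theta(r)=r^{-1}\int_{B_r}|du|^2$ satisfies
$$\Theta'(r)=\frac1r\int_{\partial B_r}\big(|u_r|^2+|I\mathcal Fu-I_{\hat z}u_r|^2\big)-\frac1{r^2}\int_{B_r}|\mathcal Fu|^2. \tag{11}$$
In particular $\Theta(r)\le\Theta(1)+3\sup|\mathcal Fu|^2$ for $r\le1$.

**Proposition 5.** *Let $S\subset X$ be compact. There are $b_*,C>0$ with the following property. If $u:B_3\to X$ is smooth, $u(0)\in S$, and*
$$\int_{B_3}|du|^2+\sup_{B_3}|\mathcal Fu|\le b^2,\qquad 0<b\le b_*,$$
*then $\operatorname{dist}(u(z),u(0))\le Cb^{4/5}|z|^{2/5}$ for $|z|\le\frac12$.*

Only the point $u(0)$ is required to lie in $S$, and $X$ may be incomplete with unbounded curvature. The proof uses the Jacobian structure exploited in [BT] and a BMO argument in the style of [Ev, CWY]. We run it with a shrinking sequence of cut-offs in the target.

*Proof.* Choose $\rho\in C_c^\infty(X,[0,1])$ equal to $1$ on a neighbourhood $S'$ of $S$. Choose a smooth embedding $\Phi$ of $X$ into a Euclidean space. For $k\ge0$ put
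$$U_k=\{\rho>1-2^{-k}\},\qquad e_k=|du|\,\mathbf 1_{U_k}(u),\qquad\frac1{\alpha_k}=\frac34-2^{-k-2}.$$
For a cube $\square$, let $r(\square)$ be its side and $\|\cdot\|_{\alpha,\square}$ the averaged $L^\alpha$-norm. Fix $z_0\in B_1$, and let $\square_r$ be the cube of side $r\le1$ centred at $z_0$. Define
$$M_k(r)=\sup_{\square\subset\square_r}r(\square)\,\|e_k\|_{\alpha_k,\square}.$$
Since $\alpha_0=2$, monotonicity gives $M_0(1)\le b_0:=C_0b$ with a universal $C_0\ge1$.

*Step 1: for $0<\vartheta\le\frac12$,*
$$M_{k+1}(\vartheta r/2)\le C_1^{k+1}\Big(\vartheta M_k(r)+\vartheta^{-2}\big(M_k(r)^2+rb^2\big)\Big). \tag{12}$$

Choose cut-offs $\chi,\tilde\chi$, functions of $\rho$, supported in $U_k$ and with $C^2$-norms at most $C4^k$. Require $\chi=1$ on $U_{k+1}$ and $\tilde\chi=1$ near $\operatorname{supp}\chi$. Put $f=\chi\Phi$ and $\tilde f=\tilde\chi\Phi$. Using a smooth left inverse of $d\Phi$, write $df\circ I_c=A_c\,d\tilde f$. The matrix functions $A_c$ are supported in $\operatorname{supp}\chi$ and satisfy $\|A_c\|_{C^1}\le C4^k$.

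We have $I_aI\mathcal Fu=-\partial_au+\sum_{j,c}\epsilon_{ajc}I_c\partial_ju$. Applying $df$ gives
$$\partial_a(f\circ u)=\sum_{j,c}\epsilon_{ajc}A_c(u)\,\partial_j(\tilde f\circ u)-df(I_aI\mathcal Fu).$$
Fix $\square\subset\square_r$, and let $\bar A_c$ be the mean of $A_c(u)$ on $\square$. A curl is divergence free, so $\Delta(f\circ u)=\operatorname{div}W$, where
$$W_a=\sum_{j,c}\epsilon_{ajc}\big(A_c(u)-\bar A_c\big)\partial_j(\tilde f\circ u)-df(I_aI\mathcal Fu).$$

By Poincaré's inequality, $A_c(u)$ has BMO-norm at most $C4^kM_k(r)$ on $\square$. The John–Nirenberg inequality bounds the averaged $L^\gamma$-oscillation by $C\gamma$ times the BMO-norm. Take $\gamma=2^{k+3}$ and $\alpha=\alpha_{k+1}$, so that $1/\alpha=1/\alpha_k+1/\gamma$. Hölder's inequality gives
$$r(\square)\|W\|_{\alpha,\square}\le C^{k+1}\big(M_k(r)^2+rb^2\big).$$

Let $w=\Delta^{-1}\operatorname{div}(\mathbf 1_\square W)$ on $\mathbb R^3$. The Calderón–Zygmund inequality gives $\|dw\|_{L^\alpha(\mathbb R^3)}\le C\|W\|_{L^\alpha(\square)}$, uniformly for $\alpha\in[\frac43,2]$. The function $f\circ u-w$ is harmonic in $\square$. On the concentric cube $\vartheta\square$ we therefore get
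$$\|d(f\circ u)\|_{\alpha,\vartheta\square}\le C\|d(f\circ u)\|_{\alpha,\square}+C\vartheta^{-3}\|W\|_{\alpha,\square}.$$
Now $e_{k+1}\le C|d(f\circ u)|\le C^{k+1}e_k$, and every cube in $\square_{\vartheta r/2}$ has the form $\vartheta\square$ with $\square\subset\square_r$. Multiplying by $\vartheta\,r(\square)$ proves (12).

*Step 2: iteration.* Put $b_{k+1}=b_k^{5/4}$ and $r_k=(b_k/b_0)^2$. If $b_*$ is small, then $b_k^{1/6}\le\frac12$ and $3C_1^{k+1}b_k^{1/12}\le1$ for all $k$.

Suppose $M_k(r_k)\le b_k$, and take $\vartheta=b_k^{1/3}$. Then $r_{k+1}\le\vartheta r_k/2$ and $r_kb^2\le b_k^2$. So (12) gives
$$M_{k+1}(r_{k+1})\le3C_1^{k+1}b_k^{4/3}\le b_{k+1}.$$
Thus $M_k(r_k)\le b_k$ for all $k$. For $r_{k+1}\le r\le r_k$ it follows that
$$r\|e_k\|_{1,\square_r}\le b_k=b_{k+1}^{4/5}\le b_0^{4/5}r^{2/5}.$$

Choose $\varepsilon>0$ such that the closed $\varepsilon$-neighbourhood of $S$ lies in $S'$. The function $F=\min\{\operatorname{dist}(u,u(0)),\varepsilon\}$ satisfies $|dF|\le e_k$ almost everywhere, for every $k$. Since $z_0\in B_1$ was arbitrary, Morrey's lemma gives $F(z)\le Cb^{4/5}|z|^{2/5}$ for $|z|\le\frac12$. For small $b_*$ this is less than $\varepsilon$, which proves the claim. ∎

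**Lemma 6.** *Fix $h$ and $L$. Consider a family of solutions of (3) with values in a compact set $S\subset D_{\delta_0}$. Either their derivatives of each order are uniformly bounded on $\mathbb R\times\mathbb T_L$, or some rescalings $Z_k(z_k+r_k\,\cdot)$ with $r_k\to0$ converge in $C^1_{\rm loc}$ to a smooth nonconstant $u:\mathbb R^3\to S$ with $\mathcal Fu=0$.*

*Proof.* Apply $\nabla_s-J\nabla_x-K\nabla_y$ to (3). The left side becomes the tension field of $Z$. The right side becomes an expression affine in $dZ$, whose coefficients are bounded with all derivatives. So a gradient bound gives interior bounds of all orders, by $L^p$ and Schauder estimates.

If the gradients are unbounded, the usual point selection gives rescalings whose gradient has norm $1$ at the origin and at most $2$ on balls exhausting $\mathbb R^3$. The same estimates give the limit $u$. ∎

**Corollary 7.** *Let $0<\sigma<\delta\le\delta_0$ and $\Lambda>0$. There is $\varepsilon>0$, independent of $h$ and $L$, with the following property. Suppose all elements of $\mathcal M(h,\delta,L)$, normalised as in (3), satisfy*
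$$|\mathcal FZ|\le\Lambda,\qquad\sup_z\int_{B_1(z)}\big(|dZ|^2+|p|^2\big)\le\varepsilon .$$
*Then they map into $D_\sigma$ and have uniformly bounded derivatives of each order. In particular the moduli space is precompact.*

*Proof.* Use Proposition 5 with $S=\overline{D_\sigma}$. Choose $b\le b_*$ so small that points within distance $Cb^{4/5}$ of $\partial D_\sigma$ have $|p|\ge\sigma/2$. Choose $r\le\frac13$ with $r\Lambda\le b^2/2$, and take $\varepsilon\le rb^2/2$. Then the proposition applies to $Z(z+r\,\cdot)$ whenever $Z(z)\in S$.

If $|p(z)|=\sigma$, it gives $\int_{B_1(z)}|p|^2\ge c\sigma^2r^3$, which is impossible for small $\varepsilon$. For small $\varepsilon$ it is also impossible that $|p|>\sigma$ everywhere. By connectedness, $|p|<\sigma$.

The proposition now applies at every point, so the maps $Z$ are uniformly Hölder continuous. This excludes the second alternative of Lemma 6. ∎

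## 4. Proof of Theorem 2

**(i)** Let $\nu\le1$. Then $N\le C\nu$, and $|\mathcal FZ|\le C$ by (7). Lemma 4, (6) and (7) give
$$\int_{[s-1,s+1]\times\mathbb T}\big(|dZ|^2+|p|^2\big)\le C\nu\qquad\text{for all }s.$$
For small $\nu$, Corollary 7 applies. ∎

**(ii)** Fix $\delta_1<\delta_0$ and let $\delta\le\delta_1$. If the moduli space is not precompact, Lemma 6 gives a nonconstant $u:\mathbb R^3\to\overline{D_\delta}$ with $\mathcal Fu=0$. By Lemma 4, (6) and monotonicity, its increasing density $\Theta(R)$ has a finite limit $\Theta_\infty$. We show that $\Theta_\infty\le C\delta^2$ for small $\delta$. Below, $C$ depends only on $Q$ and $\delta_1$.

By (11) there are $R_k\to\infty$ with $\int_{\partial B_{R_k}}|u_r|^2\to0$. Put $\phi=u(R_k\,\cdot)|_{S^2}$. By (10), $\int|d\phi|^2\to\Theta_\infty$. In an oriented orthonormal frame at $z\in S^2$, the equation $\mathcal Fu=0$ gives $\phi_2+I_z\phi_1\to0$ in $L^2$. Hence
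$$\phi^*\Omega_a=-\tfrac12z_a|d\phi|^2\,dA+o(1)\qquad\text{in }L^1(S^2). \tag{13}$$

The forms $\Omega_2=-\omega_2$ and $\Omega_3=\omega_1$ have primitives bounded by $C\delta$ on $\overline{D_\delta}$. Take a cut-off $\eta(z_1)$ equal to $1$ for $|z_1|\le\frac12$ and to $0$ for $|z_1|\ge\frac34$. Multiply (13) by $\eta^2z_a$, sum over $a=2,3$, and integrate by parts:
$$\int\eta^2(z_2^2+z_3^2)|d\phi|^2\le C\delta\int\eta|d\phi|+o(1).$$
So the band $\{|z_1|\le\frac12\}$ carries energy at most $C\delta^2+o(1)$.

Consequently there are two latitudes $z_1=c_\pm\in\pm[\frac14,\frac12]$ whose images have squared length at most $C\delta^2+o(1)$. For small $\delta$ these loops bound discs in $D_{\delta_0}$ of area at most $C\delta^2+o(1)$. The form $\Omega_1=-\omega_0$ vanishes on $\pi_2(D_{\delta_0})=\pi_2(Q)$. So its integral over each polar cap is at most $C\delta^2+o(1)$ in absolute value. On each cap $z_1$ has a fixed sign and $|z_1|\ge\frac14$. By (13) with $a=1$, the caps also carry energy at most $C\delta^2+o(1)$.

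Thus $\Theta_\infty\le C\delta^2$. For small $\delta$, Proposition 5 with $S=\overline{D_{\delta_1}}$ applies to $u(R\,\cdot)$ for every $R$. It gives $\operatorname{dist}(u(z),u(0))\le C|z/R|^{2/5}\to0$ as $R\to\infty$. So $u$ is constant, a contradiction. ∎

## 5. Almost harmonic slices

Write $B^2_r(t)$ for a planar disc.

**Lemma 8.** *Let $L_k\to\infty$. Let $q_k:\mathbb T_{L_k}\to Q$ be smooth, and let $P_k$ be smooth vector fields along $q_k$. Suppose $\frac12\int|dq_k|^2\le E+o(1)$ with $E<\hbar$, and*
$$\sup_t\int_{B^2_1(t)}\big(|\partial q_k-P_k|^2+|\bar\nabla P_k|^2\big)\to0 .$$
*Then $\sup_t\int_{B^2_1(t)}|dq_k|^2\to0$.*

*Proof.* Embed $Q$ isometrically in a Euclidean space, and extend $i$ to a smooth matrix function.

*Claim.* There is $\varepsilon_1>0$ with the following property. Suppose that, on a unit disc, both errors tend to zero in $L^2$, $\|dq_k\|_{L^2}\le\varepsilon_1$, and $q_k\rightharpoonup q$ in $W^{1,2}$. Then the convergence is strong in $W^{1,2}_{\rm loc}$, and $q$ is weakly harmonic.

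Put $W=P_k-\sqrt{-1}\,iP_k$, so that $iW=\sqrt{-1}\,W$. Since $i$ is parallel,
$$|(\partial_x+\sqrt{-1}\,\partial_y)W|\le C|dq_k||W|+C|\bar\nabla P_k| .$$
For a cut-off $\eta$, the Sobolev and Calderón–Zygmund inequalities give
$$\|\eta W\|_{L^4}+\|d(\eta W)\|_{L^{4/3}}\le C\varepsilon_1\|\eta W\|_{L^4}+C_\eta .$$
For small $\varepsilon_1$, the sequence $P_k$ is therefore bounded in $W^{1,4/3}_{\rm loc}$, and so precompact in $L^2_{\rm loc}$. Hence $\partial q_k\to\partial q$ strongly in $L^2_{\rm loc}$.

Write $\{A,v\}=A_xv_y-A_yv_x$. Every $W^{1,2}$ map into $Q$ satisfies $q_x=\partial q+iq_y$ and $q_y=i\partial q-iq_x$. Thus
$$\Delta q=(\partial q)_x+(i\partial q)_y+\{i(q),q\}$$
in distributions. Put $v=q_k-q$ and $A=i(q_k)-i(q)$. Both are bounded and tend to zero in $L^2$. By dominated convergence, $\|d(\eta A)\|_{L^2}\le C\|d(\eta v)\|_{L^2}+o(1)$.

Subtract the identities for $q_k$ and $q$, and test with $\eta^2v$:
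$$\|d(\eta v)\|_{L^2}^2=-\int\eta v\cdot\big(\{\eta A,q_k\}+\{i(q),\eta v\}\big)+o(1).$$
Wente's inequality [He, Ch. 3] says that $|\int f_1\{f_2,f_3\}|\le C\prod\|df_j\|_{L^2}$ for bounded $f_1\in W^{1,2}_0$. So the right side is at most $C\varepsilon_1\|d(\eta v)\|_{L^2}^2+o(1)$. For small $\varepsilon_1$ this proves strong convergence.

For a test function $\varphi$, let $V_k$ be its projection to $T_{q_k}Q$. Then
$$-\int\langle dq_k,dV_k\rangle=\int\langle\bar\nabla P_k,V_k\rangle-\int\langle\partial q_k-P_k,\nabla_xV_k-i\nabla_yV_k\rangle\to0 .$$
By strong convergence the left side passes to the limit, so $q$ is weakly harmonic. The claim is proved.

If the lemma fails, then along a subsequence there are $\varepsilon\in(0,\varepsilon_1]$, $r_k\le1$ and $t_k$ with
$$\int_{B^2_{r_k}(t_k)}|dq_k|^2=\sup_t\int_{B^2_{r_k}(t)}|dq_k|^2=\varepsilon^2 .$$
Pass to $q_k(t_k+r_k\,\cdot)$ and $r_kP_k(t_k+r_k\,\cdot)$. This does not increase the errors. By the claim, a subsequence converges strongly in $W^{1,2}_{\rm loc}(\mathbb R^2)$ to a nonconstant weakly harmonic map of energy at most $E$. This map is smooth by Hélein's theorem [He, Ch. 4], and it extends to a harmonic sphere by removal of singularities [SU]. This contradicts $E<\hbar$. ∎

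## 6. Proof of Theorem 1

Constants may now depend on $h$ and $\delta$, but not on $L$, $\tau$ or $Z$. By (4) and (7), $|\mathcal FZ|\le C$. By Corollary 7 it suffices to prove the following: along any sequence $L\to\infty$, with arbitrary elements $Z$ of the moduli spaces and arbitrary points $z$,
$$\int_{B_1(z)}\big(|dZ|^2+|p|^2\big)\to0. \tag{14}$$
We translate coordinates, including those of $\beta$ and $h_L$, so that $z=0$. Lemma 4, (4) and (6) give
$$\int_{\mathbb R}\|Z_s\|^2\le C,\qquad\|p\|\le C,\qquad\|d_tZ\|\le C+\|Z_s\|. \tag{15}$$

*Step 1: an intermediate scale.* Consider the numbers $R=2^{2^j}$ in $[\log L,\sqrt L]$. The corresponding intervals $(R,R^2)$ are disjoint, and their number tends to infinity. So we can choose $R$ with
$$R\to\infty,\qquad R/L\to0,\qquad\int_{R\le|s|\le R^2}\|Z_s\|^2=o(1).$$
By Cauchy–Schwarz, $\int_{|s|\le R^2}\|Z_s\|\le C\sqrt R+o(R)$. With (15) this gives
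$$\frac1R\int_{|s|\le R^2}\|Z_s\|\big(\|p\|+\|d_tZ\|\big)\,ds=o(1). \tag{16}$$
We can also choose times $s_\pm\in\pm[R^2/2,R^2]$ at which $\|Z_s\|=o(1/R)$.

*Step 2: the slices at $s_\pm$.* At these times $|m'|\le C\|p\|\|Z_s\|=o(1)$. By (5) and Lemma 4,
$$\tfrac12\|d_tq\|^2=\tfrac12\|\partial q\|^2\le N+o(1).$$
Put $\hat q(t)=q(s_\pm,Rt)$ and $\hat P(t)=R\,p(s_\pm,Rt)$ on $\mathbb T_{L/R}$. By (4) and (5), on every unit disc,
$$\|\partial\hat q-\hat P\|_{L^2}\le C\|Z_s\|+\frac{CR}L=o(1),\qquad\|\bar\nabla\hat P\|_{L^2}\le CR\|Z_s\|+\frac{CR^2}{L^2}=o(1).$$
Since $N<\hbar$, Lemma 8 applies. Scaling back,
$$\int_{B^2_{2R}}\big(|d_tq|^2+|p|^2\big)=o(1)\qquad\text{at }s=s_\pm. \tag{17}$$

*Step 3: localised quantities.* Take $\eta:\mathbb T_L\to[0,1]$ equal to $1$ on $B^2_R$, supported in $B^2_{2R}$, with $|d\eta|\le2/R$. Define functions of $s$ by
$$a_\eta=\int\eta\big(\langle p,\partial q\rangle-H^0-\beta h_L\big),\qquad m_\eta=\int\eta\,\mu(Z),\qquad w_\eta=\int\eta\,\omega_0(Z_x,Z_y).$$
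All three are $o(1)$ at $s_\pm$. For $a_\eta$ and $m_\eta$ this follows from (4), (7) and (17). For $w_\eta$, the fibrewise homotopy formula gives $\omega_0=\pi^*(\omega_0|_Q)+d\gamma$ with $|\gamma|\le C|p|$, where $\pi$ is the projection to $Q$. Hence
$$|w_\eta(s_\pm)|\le C\int\eta|d_tq|^2+\frac CR\|p\|\|d_tZ\|=o(1).$$

*Step 4: the times between $s_-$ and $s_+$.* Differentiating and integrating by parts,
$$a_\eta'=-\int\eta|Z_s|^2-\beta'\int\eta h_L-\int\big(\eta_x\theta_1(Z_s)+\eta_y\theta_2(Z_s)\big).$$
The second term has $L^1(ds)$-norm at most $CR^2/L^2$. The third is $o(1)$ in $L^1([s_-,s_+])$ by (16). Since $a_\eta(s_\pm)=o(1)$, we obtain
$$\int_{s_-}^{s_+}\!\!\int\eta|Z_s|^2=o(1),\qquad\sup_{[s_-,s_+]}|a_\eta|=o(1). \tag{18}$$

As $\omega_0$ is closed, $|w_\eta'|\le CR^{-1}\|Z_s\|\|d_tZ\|$. So (16) gives $\sup_{[s_-,s_+]}|w_\eta|=o(1)$.

By (8), (4), (7), (15) and (18), uniformly on $[s_-,s_+]$,
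$$m_\eta'=-a_\eta+\int\eta\big(\tfrac12|p|^2+\beta\langle p,\nabla_ph_L\rangle-\beta h_L\big)\ge c\,m_\eta-o(1)$$
with $c>0$. The maximum of $m_\eta$ on $[s_-,s_+]$ is attained either at $s_+$ or at a point where $m_\eta'\le0$. In both cases it is $o(1)$. Thus $\int\eta|p|^2=o(1)$ uniformly on $[s_-,s_+]$.

Finally, (6) gives
$$\int\eta|d_tZ|^2\le C\int\eta\big(|p|^2+|Z_s|^2\big)+\frac{CR^2}{L^2}+2w_\eta .$$
Integrating over $|s|\le1$ and using (18) proves (14). ∎

## 7. Proof of Theorem 3

We follow the cup-length scheme of Floer and Hofer [Fl, Ho], in the form used in [AH, BF]. The aspherical refinement is the classical category argument; compare [Ru].

Fix $\sigma<\delta<\delta_0$ and $L$ as in Theorem 1, and keep the normalisation (3). All elements of the moduli space map into $D_\sigma$ and have uniformly bounded derivatives of each order. Critical points of $\mathcal A_{H^0+h_L}$ on $\mathbb T_L$ correspond bijectively to solutions of (1).

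*Step 1: uniform decay at the ends.* The closure $\mathcal C$ of the set of all slices $Z(s)$ is compact in $C^\infty$, and $|\mathcal A_{H^0}|\le N$ on $\mathcal C$. Let $e$ denote the $L^2$-norm of the gradient of $\mathcal A_{H^0}$. We claim that
$$|\mathcal A_{H^0}|\le Ce^2\qquad\text{on }\mathcal C. \tag{19}$$

At a zero of $e$ in $\mathcal C$, we have $p=\partial q$, and $q$ is a null-homotopic harmonic map of energy $\mathcal A_{H^0}\le N<\hbar'$. So this zero is a constant map into the zero section. By compactness, it suffices to prove (19) in a $C^1$-neighbourhood of such constants.

There, integrate by parts in a holomorphic chart and use Poincaré's inequality:
$$\Big|\int\langle p,\partial q\rangle\Big|\le C\|dq\|\big(\|\bar\nabla p\|+\|dq\|_{L^\infty}\|p\|\big).$$
As in (5), $\|\bar\nabla p\|+\|\partial q-p\|\le Ce$. Also $\|dq\|=\|\partial q\|\le\|p\|+Ce$. Therefore
$$\|p\|^2\le C(\|p\|+e)\big(e+\|dq\|_{L^\infty}\|p\|\big).$$
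For small $\|dq\|_{L^\infty}$ this gives $\|p\|+\|dq\|\le Ce$, and (19) follows.

On either end of $\mathbb R\setminus[-L,L(\tau+1)]$, the number $|a(s)|$ is the energy $\int\|Z_s\|^2$ of the tail beyond $s$. By (19), $|a|\le C|a'|$. So the tail energy decays exponentially, with uniform constants. Interpolating with the uniform derivative bounds, we see that $Z$ converges to constants $q_\pm\in Q$ exponentially in every $C^k$. The rate $\kappa_0>0$ is uniform, and so are the constants for bounded $\tau$.

*Step 2: a cobordism.* Fix a small $\kappa\in(0,\kappa_0)$. Consider the Hilbert manifold of $W^{3,2}_{\rm loc}$ maps $\mathbb R\times\mathbb T_L\to D_\delta$ that on the ends equal $\exp_{q_\pm}\xi_\pm$, with $q_\pm\in Q$ and $e^{\kappa|s|}\xi_\pm\in W^{3,2}$. Let $\mathcal B$ be the component containing the constants.

Equation (3) defines a smooth family of sections $S_\tau$ of the weighted $W^{2,2}$-bundle over $\mathcal B$. Their zeros are smooth and belong to the moduli space. By Step 1 and the confinement to $\overline{D_\sigma}\subset D_\delta$, the zero set is compact in $[0,T]\times\mathcal B$ for every $T$.

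The linearisations are asymptotic to $\partial_s+A$, where
$$A(\xi,\zeta)=(-\zeta_x-i\zeta_y,\ \xi_x-i\xi_y-\zeta).$$
The operator $A$ is elliptic and self-adjoint on $\mathbb T_L$. If $A(\xi,\zeta)=0$, then $\zeta$ is constant and has mean zero, so $\zeta=0$ and $\xi$ is constant. Thus $\ker A=T_qQ$. If $\kappa$ is smaller than the absolute values of the nonzero eigenvalues, the linearisations are Fredholm [LM].

For $\tau=0$, Lemma 4 with $h=0$ shows that $S_0^{-1}(0)=Q$. At a constant map, $\partial_s+A$ is invertible on functions with values in $(\ker A)^\perp$. On functions with values in $\ker A$ it equals $\partial_s$. There it is onto, since both limits are free, and its kernel is $T_qQ$. So $S_0$ is transverse and the index is $2n$.

Let $U\subset\mathcal B$ be any open set containing $S_T^{-1}(0)$. The family is proper on a closed neighbourhood of its compact zero set. Finitely many sections, vanishing near $\tau=0$, span all cokernels there. By Sard's theorem, perturbing by a small generic combination of them gives a compact cobordism from $Q$ to a closed $2n$-manifold $M\subset U$.

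The maps $\mathrm{ev}_s:\mathcal B\to Q$, $\mathrm{ev}_s(Z)=q(s,0)$, are mutually homotopic and restrict to the identity on $Q$. Hence $\mathrm{ev}_0|_M$ has degree one mod $2$.

*Step 3: topology.* A map $f:M\to Q$ of degree one mod $2$ cannot be null-homotopic on each of $\ell$ open sets covering $M$.

If $\ell$ is the cup-length, such a cover would force $f^*$ to kill all $\ell$-fold products of positive-degree classes. But $f^*$ is injective by Poincaré duality.

If $Q$ is aspherical and $\ell=2n$, the pulled-back universal covering would be trivial over each of the $\ell$ sets. By a partition of unity, $f$ would then factor up to homotopy through the quotient of the $\ell$-fold Milnor join of $\pi_1Q$. This complex has dimension $2n-1$, so the degree would vanish.

*Step 4: counting.* We may assume that there are finitely many null-homotopic critical points. Choose a finite union $O\subset Q$ of disjoint small open balls containing their values $q(0)$. The inclusion $O\to Q$ is null-homotopic. Put $s_j=jL\tau/(\ell+1)$ for $1\le j\le\ell$.

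For every $\tau\ge1$ there is a zero $Z^\tau$ of $S_\tau$ with $\mathrm{ev}_{s_j}(Z^\tau)\notin O$ for all $j$. Otherwise Step 2, applied to $U=\bigcup_j\mathrm{ev}_{s_j}^{-1}(O)$, would contradict Step 3.

Along a sequence $\tau\to\infty$, the shifts $Z^\tau(s_j+\cdot)$ converge in $C^\infty_{\rm loc}$ to solutions $Z^j$ of (3) with $\beta\equiv1$. These have finite energy and bounded derivatives of each order. So, as $s\to\pm\infty$, their slices accumulate at null-homotopic critical points, and their actions tend to critical values $c_j^\pm$.

Since $\mathrm{ev}_0(Z^j)\notin O$, the slice $Z^j(0)$ is not critical. Hence $c_j^->c_j^+$. The action is nonincreasing along $Z^\tau$ on $[0,L\tau]$, so $c_j^+\ge c_{j+1}^-$. Therefore
$$c_1^->c_1^+>c_2^+>\dots>c_\ell^+$$
are $\ell+1$ distinct critical values. ∎
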